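\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Quantum integrability beyond the Brjuno condition]{Quantum singular complete integrability without smallness and beyond the Brjuno condition}
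\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study commuting perturbations of linear quantum Hamiltonians on the torus whose symbols depend on the momenta only through the unperturbed Hamiltonians. Paul and Stolovitch conjugated such a family to a normal form, uniformly in the Planck constant, for Brjuno frequencies and for perturbations that are small in terms of the frequencies. We show that all the small divisors of the problem come from one linear cohomological equation. This allows us to replace smallness by monotonicity, and the Brjuno condition by a subexponential lower bound on the divisors, which is necessary and sufficient. For small perturbations with a given width of analyticity we find the exact arithmetical condition, with a smallness threshold independent of the frequencies. The Rayleigh--Schr\"odinger series of trigonometric perturbations converge for all nonresonant frequencies.
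\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the eigenvalues of a quantum Hamiltonian are dense, the expansion of the resolvent gives no control on its perturbations, and one turns to the methods of classical normal form theory. There, convergence is usually obtained from a structural hypothesis on the normal form together with an arithmetical hypothesis on the frequencies. The models are the theorems of R\"ussmann \cite{Ru} and Brjuno \cite{Br}, and their extension to commuting families by Stolovitch \cite{St}.

Graffi and Paul \cite{GP} found a quantum counterpart, uniform in $\hbar$, for small perturbations of a Diophantine linear flow on the torus whose symbol is a function of the angles and of the unperturbed Hamiltonian. Paul and Stolovitch \cite{PS} extended it to commuting families under a Brjuno condition. Both proofs use a Newton scheme, and the admissible size of the perturbation depends on the small divisors. To our knowledge \cite{PS} is still the strongest result on this class. The later works of Arnaiz \cite{A1,A2} allow general symbols, but they add counterterms and concern small perturbations of Diophantine flows.

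In this paper we determine the arithmetical condition that the problem really requires, and we remove the smallness assumption.

\medskip
Let $1\le m\le l$ and let $\om$ be a real $m\times l$ matrix with rows $\om_1,\dots,\om_m$. On $L^2(\T^l)$, with its basis $e_n=e^{in\cdot x}$, let $L_\om=(-i\hbar\,\om_j\cdot\nabla_x)_{j=1\dots m}$. For $r>0$ and $\rho\geq0$ we denote by $\cJ(r,\rho)$ the space of scalar or vector valued series $\cF(\Xi,x)=\sum_{q\in\Z^l}\cF_q(\Xi)e^{iq\cdot x}$, with $\cF_q$ holomorphic in the tube $\{\Xi\in\mathbb C^m:|\im\Xi|<r\}$, such that
\[
\|\cF\|_{r,\rho}:=\sum_{q}e^{\rho|q|}\sup_{|\im \Xi|<r}|\cF_q(\Xi)|<\infty .
\]
For $\R^m$-valued $\cV\in\cJ(r,\rho)$ put $\cH(\Xi,x)=\Xi+\cV(\Xi,x)$. For $\theta\in\R^m$ let $H(\theta)$ be the Weyl quantization of $\cH(\theta+\om\xi,x)$, that is,
\begin{equation}\label{weyl}
H(\theta)e_n=(\theta+\hbar\om n)e_n+\sum_q\cV_q\big(\theta+\hbar\om(n+q/2)\big)e_{n+q}.
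\end{equation}
The family we want to diagonalize is $H=H(0)=L_\om+V$. We call $\om$ nonresonant if $\om q\ne0$ for all $q\in\Z^l\setminus\{0\}$, and we set
\[
\beta(\om)=\limsup_{|q|\to\infty}\frac{\log|\om q|^{-1}}{|q|},\qquad
\gamma_\rho(\om)=\inf_{q\ne0}e^{\rho|q|}|\om q| ,
\]
with $\beta(\om)=\infty$ in the resonant case.

\bigskip
\centerline{\textbf{Main assumptions}}
\medskip
\begin{itemize}
\item[(A1)] $\beta(\om)=0$.
\item[(A2)] $\cV=\cV^\hbar$ is real for real arguments, and is a $C^k$ function of $\hbar\in[0,1]$ with values in $\cJ(r,\rho)$. Here $k\geq 0$ and $r,\rho>0$.
\item[(A3)] The symbols commute for the Moyal product: $[H_j(\theta),H_p(\theta)]=0$ for all $j,p$, all $\theta\in\R^m$ and all $\hbar\in(0,1]$.
\item[(A4)] (Monotonicity.) There is $c\in(0,1]$ such that, for all $\theta$, all $\hbar\in(0,1]$ and all unit vectors $\sigma\in\R^m$,
\[
\sum_{j,p}\sigma_j\sigma_p\,\partial_{\theta_p}H_j(\theta)\ \ge\ c\qquad\text{on }L^2(\T^l).
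\]
\end{itemize}

The Brjuno condition of \cite{PS} implies $\sum_j2^{-j}\log\max_{0<|q|\le2^j}|\om q|^{-1}<\infty$, and therefore (A1). The converse fails: take $\om=(1,\alpha)$, where the continued fraction denominators of $\alpha$ satisfy $\log q_{j+1}\sim q_j/j$. The norm used in \cite{PS} dominates $\|\cdot\|_{r,\rho}$ for $r=\rho\sum_j|\om_j|$. Assumption (A4) puts no bound on the size of $\cV$. By \eqref{weyl} it holds as soon as
\begin{equation}\label{suff}
\sum_q\sup_{\Xi\in\R^m}\|\nabla\cV^\hbar_q(\Xi)\|\le1-c .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(A2)--(A4)}. There is $\rho_0>0$, depending only on $r$, $\rho$, $c$ and $\sup_\hbar\|\cV^\hbar\|_{r,\rho}$, such that the following holds when $\beta(\om)<\rho_0$, and in particular under {\rm(A1)}.

There exist $r_1,\rho_1>0$ and functions $\cB^\hbar(\Xi)$, $S^\hbar(\Xi,x)$, $\cA^\hbar(\Xi,x)$ such that $\cB^\hbar-\id$, $S^\hbar$ and $\cA^\hbar$ are $C^k$ in $\hbar\in[0,1]$ with values in $\cJ(r_1,\rho_1)$, and:
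\begin{enumerate}
\item $S^\hbar$ is real, and $\cB^\hbar$ is a diffeomorphism of $\R^m$ with $\sigma\cdot(\nabla\cB^\hbar)\sigma\ge c$ for $|\sigma|=1$;
\item for every $\hbar\in(0,1]$ the operator $U$ defined by
\begin{equation}\label{U}
Ue_n=\cA^\hbar(\hbar\om n,x)\,e^{iS^\hbar(\hbar\om n,x)/\hbar}\,e_n
\end{equation}
is unitary, and $U^{-1}HU=\cB^\hbar(L_\om)$;
\item $\cH^0\big(\Xi+\om\nabla_xS^0(\Xi,x),x\big)=\cB^0(\Xi)$.
\end{enumerate}
In particular each $H_j$ has pure point spectrum, with eigenvalues $\cB^\hbar_j(\hbar\om n)$, $n\in\Z^l$.
\end{theorem}

For small perturbations we can identify the arithmetical condition exactly, for each width of analyticity.

\begin{theorem}\label{sharp}
Let $0<r'<r$. There are $\epsilon_0,C>0$, depending only on $m,r,r'$, such that the following holds for all $l$, $\om$ and $\rho>0$.
\begin{enumerate}
\item Suppose $\gamma_\rho(\om)>0$. Let $\hbar\in(0,1]$, and let $\cV$ be a real symbol with $\|\cV\|_{r,\rho}\le\epsilon_0$ which satisfies {\rm(A3)} for this $\hbar$. Then $U^{-1}HU=\cB^\hbar(L_\om)$ for a unitary $U$ of the form \eqref{U}, and
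\[
\|\cB^\hbar-\id\|_{r',0}\le C\|\cV\|_{r,\rho},\qquad \|S^\hbar\|_{r',0}\le C\|\cV\|_{r,\rho}/\gamma_\rho(\om).
\]
If this is the case for all $\hbar$ and {\rm(A2)} holds, then $\cB^\hbar-\id$ is $C^k$ in $\hbar\in[0,1]$ with values in $\cJ(r',0)$.
\item Suppose $\gamma_\rho(\om)=0$. Then there are symbols of arbitrarily small norm $\|\cV\|_{r,\rho}$, independent of $\hbar$ and satisfying {\rm(A2)--(A4)}, such that $H$ has no joint eigenvector for any $\hbar\in(0,1]$.
\end{enumerate}
\end{theorem}

If $\beta(\om)>0$ then $\gamma_\rho(\om)=0$ for all $\rho<\beta(\om)$. So \emph{{\rm(A1)} is necessary and sufficient for all analytic monotone commuting families to have pure point spectrum}. Theorem 3 of \cite{PS} lets the Diophantine constants deteriorate at a controlled rate as $V\to0$. Here $\epsilon_0$ does not depend on $\om$ at all.

The small divisors can obstruct the conjugation, but they do not obstruct the convergence of the normal form.

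\begin{theorem}\label{RS}
Let $\om$ be nonresonant and fix $\hbar\in(0,1]$. Let $\ep\mapsto\cV_\ep=\sum_{j\ge1}\ep^j\cV^{(j)}$ be holomorphic from the unit disc into the ball $\|\cV\|_{r,\rho}\le\epsilon_0$, where each $\cV^{(j)}$ is a trigonometric polynomial in $x$. Suppose that for real $\ep$ the symbol $\cV_\ep$ is real and satisfies {\rm(A3)} for this $\hbar$. Then the Rayleigh--Schr\"odinger series of every joint eigenvalue $\hbar\om n$ converges in the whole unit disc.
\end{theorem}

The classical statement is much more elementary. We include it because it extends Theorem 2 of \cite{PS}.

\begin{theorem}\label{classical}
Assume {\rm(A1)} and let $\cV\in\cJ(r,\rho)$ be real. Suppose that the functions $\cH_j(\om\xi,x)$ Poisson commute and that $\sigma\cdot(\nabla_\Xi\cH)\sigma\ge c>0$ everywhere for $|\sigma|=1$. Then a real analytic symplectomorphism of $T^*\T^l$ conjugates $\cH(\om\xi,x)$ to a function $\cB(\om\xi)$.
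\end{theorem}

Two cases deserve a separate mention. If $m=l$ and $\om$ is invertible, (A1) is automatic, and Theorem \ref{main} is a nonperturbative form of the quantum Vey theorem of \cite{PS}. If $m=1$, (A3) is empty, and monotonicity turns out to be necessary.

\begin{corollary}\label{m=1}
Let $m=1$ and assume {\rm(A1)} and {\rm(A2)}. The conclusion of Theorem \ref{main} holds on some interval $0\le\hbar\le\hbar_0$, with some $c>0$, if and only if $\inf(1+\partial_\Xi\cV^0)>0$.
\end{corollary}

For example, for $\cV=\mu\sin\Xi\cos x_1$ the conclusion holds on $[0,1]$ when $|\mu|<1$, by \eqref{suff}, and it fails when $|\mu|\ge1$. So the constant $1$ in \eqref{suff} cannot be increased.

\medskip
We close with comments on the scope of the results and on the origin of the methods.

First, we read the commutation hypothesis as an identity between symbols. It is equivalent to $[H_j,H_p]=0$ when $\om\Z^l$ is dense in $\R^m$, because $H(\hbar\om n)$ is conjugate to $H$. This covers almost every $\om$ when $m<l$. When $\om\Z^l$ is not dense and $m>1$, (A3) is stronger than the literal hypothesis $[H_j,H_p]=0$ of \cite{PS}, and we do not treat that weaker hypothesis. Nor do we treat the variant, mentioned in \cite{PS}, in which only the formal normal form is assumed to be a function of $L_\om$.

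Second, $\rho_0$ in Theorem \ref{main} is not claimed to be optimal. The examples in Theorem \ref{sharp}(2) do not depend on $\Xi$. They belong to the class of \cite{PS} only if the $L^1$ norm of the Fourier transform used there is extended to measures.

Third, several of our ideas have precedents. A linear cohomological equation governs the time changes of linear flows \cite{Ko} and the Maryland model \cite{Si}. Assumption (A4) is a global Mourre estimate \cite{Mo}. For $m=1$ it is also the hypothesis of the factorization theorem of Virozub and Matsaev \cite{VM}, which suggested to us that smallness should not be needed. We use exponential weights as in Combes and Thomas \cite{CT}, and commutators with switch functions as in the theory of the Hall effect \cite{ASS}. The passage from reducibility to point spectrum is a form of Aubry duality; see \cite{AYZ}. The closest work in method is that of Li, Wang, You and Zhou \cite{LWYZ}. Following Ge and Jitomirskaya, they reduce long-range operators on $\Z$ with small potential to finite dimensional cocycles by means of a projection on a weighted space. Finally, Rayleigh--Schr\"odinger series for monotone lattice potentials were summed in \cite{KPS}, for Diophantine frequencies. The proofs below use none of these results.

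\section*{Notations}

Symbols are written in calligraphic letters, and a vector of operators is denoted by a single letter. For $t\in\R^m$ we write $t\om=\sum_jt_j\om_j\in\R^l$ and $\la t\ra=(1+|t|^2)^{1/2}$. For $s\ne0$, $\hat s=s/|s|$. Norms of vectors are Euclidean, the measure on $\T^l$ has mass one, and scalar products are antilinear on the left. For an operator $B$, $\im B=(B-B^*)/2i$. On $L^2(\R^m)$ we put $D=-i\nabla_t$ and $(\tau_au)(t)=u(t+a)$. The Fourier transform is $\widehat u(\theta)=\int e^{-i\theta\cdot t}u(t)\,dt$.

\section{Strategy of the proofs}\label{strategy}

In the classical problem one can solve $\cH(\Xi,x)=E$ for $\Xi$, say $\Xi=f(E,x)$. The Hamilton--Jacobi equation then becomes linear:
\begin{equation}\label{coho}
\om\nabla_xG(E,x)=f(E,x)-F(E),\qquad F(E):=\int_{\T^l}f(E,x)\,dx .
\end{equation}
The normal form is $\cB=F^{-1}$, and it involves no small divisor. We shall construct a quantum version of $f$.

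The operators $H_j$ act along the leaves $t\mapsto x+\hbar t\om$. On a leaf they become commuting operators $H_x$ on $L^2(\R^m)$, and (A4) says that these propagate at a positive speed. Their joint spectral density $\Delta(E,x)$ is therefore analytic in $E$ and $x$ (Section \ref{leaves}).

The main step is the identity $\Delta J\Delta=\Delta$, where $J$ is an explicit noncommutative Jacobian (Section \ref{fund}). It makes $\Delta J$ an idempotent which is continuous in $\hbar$ down to $\hbar=0$. It follows that $\Delta$ has rank one, and that its range has a global analytic generator $\psi(E,x)$.

Translation along a leaf acts on $\psi$ by a scalar cocycle. The generator of this cocycle is the function $f$ we are looking for. Once \eqref{coho} is solved, $\psi$ gives eigenfunctions on the torus, and the spectral theorem on the leaves shows that they are complete (Section \ref{cohom}).

\section{Norms}

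The scalar elements of $\cJ(r,\rho)$ form a Banach algebra. A bounded holomorphic periodic function on $\{|\im\Xi|<r,\ |\im x|<\rho\}$ belongs to $\cJ(r,\rho')$ for every $\rho'<\rho$.

For $\nu>0$ let $w_\nu(t)^2$ be the mean of $e^{2a\cdot t}$ over the ball $|a|\le\nu$, and put
\[
X_{\pm\nu}=L^2(\R^m,w_\nu^{\pm2}dt).
\]
These two spaces are dual to each other, and $C_{\nu'}^{-1}e^{\nu'|t|}\le w_\nu(t)\le e^{\nu|t|}$ for $\nu'<\nu$. The square of the norm of $u$ in $X_\nu$ is the mean of $\|e^{a\cdot t}u\|^2_{L^2}$. Together with duality this gives
\begin{align}
\|B\|_{X_{\pm\nu}\to X_{\pm\nu}}&\le\sup_{|a|\le\nu}\|e^{a\cdot t}Be^{-a\cdot t}\|,\label{W1}\\
\|B\|_{X_{-\nu}\to X_{\nu}}&\le\sup_{|a|,|b|\le\nu}\|e^{a\cdot t}Be^{-b\cdot t}\|.\label{W2}
\end{align}
Operator norms without a subscript refer to $L^2$.

\section{Weyl quantization along the leaves and first estimates}\label{leaves}

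In Sections \ref{leaves}--\ref{cohom} we assume (A2)--(A4), and $M>0$ is an upper bound for $\|\cV^\hbar\|_{r,\rho}$. Except in Proposition \ref{section}, a statement about one value $\hbar>0$ uses the assumptions for that value only.

\subsection{The operators on the leaves}
For $\hbar\in[0,1]$, $|\im x|\le\rho$ and $|\im z|<r$ we define on $L^2(\R^m)$
\[
V_x(z)=\sum_qe^{iq\cdot(x+\hbar t\om)}\,\cV_q(D+z+\hbar\om q/2),\qquad H_x(z)=D+z+V_x(z).
\]
We write $V_x=V_x(0)$, $H_x=H_x(0)$ and $K_x=\nabla_zH_x(0)$. The operator $V_x(z)$ is holomorphic in $(x,z)$, it is self-adjoint for real $(x,z)$, and $\|s\cdot V_x(z)\|\le M|s|$ for $s\in\R^m$. A shift of contour in the Fourier variable and a change of variable give respectively
\begin{equation}\label{cov}
e^{a\cdot t}H_xe^{-a\cdot t}=H_x(ia)\quad(|a|<r),\qquad \tau_aH_x=H_{x+\hbar a\om}\tau_a .
\end{equation}
The Dyson series shows that the same relations hold for the propagators $e^{is\cdot H_x}$. By \eqref{W1}, $V_x$ and $e^{is\cdot H_x}$ act boundedly on $X_{\pm\nu}$ for $\nu<r$, locally uniformly in $s$.

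If $\phi=\sum\phi_qe_q$ with $\sum(1+|\om q|)|\phi_q|<\infty$, and $x,\theta$ are real, then \eqref{weyl} gives
\begin{equation}\label{bloch}
H_x\big[e^{i\theta\cdot t}\phi(x+\hbar t\om)\big]=e^{i\theta\cdot t}\,\big(H(\theta)\phi\big)(x+\hbar t\om).
\end{equation}

\begin{lemma}\label{transfer}
For real $x$ and $\hbar\in[0,1]$, the map $s\mapsto e^{is\cdot H_x}$ is a unitary representation of $\R^m$, and $\sigma\cdot K_x\sigma\ge c$ for $|\sigma|=1$.
\end{lemma}

\begin{proof}
Let $\hbar>0$. The map
\[
\phi(\theta,x)\mapsto(2\pi)^{-m/2}\int e^{i\theta\cdot t}\phi(\theta,x+\hbar t\om)\,d\theta
\]
is unitary on $L^2(\R^m\times\T^l)$. By \eqref{bloch} it carries $\int^\oplus H(\theta+z)\,d\theta$ to $\int^\oplus H_x(z)\,dx$ for real $z$. So (A3) and (A4) give the commutation of the components of $H_x$, and the inequality, for almost every $x$. The commutators and $K_x$ are bounded and norm continuous in $x$, so both facts hold for every $x$.

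For $\hbar=0$ the components of $H_x$ are Fourier multipliers, so they commute. The inequality persists because $K_x$ is strongly continuous in $\hbar$.

The iterated commutators of $D$ with $V_x$ are bounded, so the propagators preserve the Sobolev spaces. We may therefore differentiate $e^{-i\lambda s\cdot H_x}H_{x,j}e^{i\lambda s\cdot H_x}u$ in $\lambda$, for $u$ in the Schwartz class. The derivative vanishes, and the group law follows.
\end{proof}

\subsection{Propagation and the spectral density}
We fix
\[
\eta=\min\Big(\frac r4,\frac{cr^2}{8M}\Big),\qquad \kappa=\frac{c\eta}4,\qquad \rho_0=\min\Big(\frac\rho2,\frac{\kappa\rho}M\Big),
\]
and we put $X=X_{2\eta}$, $X^*=X_{-2\eta}$ and $\Omega=\{(E,x):|\im E|<\kappa,\ |\im x|<\rho_0\}$.

\begin{lemma}\label{propag}
For $|\im x|<\rho_0$ and $s\ne0$, the operator
\[
W(s):=e^{\eta\hat s\cdot t}e^{is\cdot H_x}e^{-\eta\hat s\cdot t}=e^{is\cdot H_x(i\eta\hat s)}
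\]
satisfies $\|W(s)\|\le e^{-2\kappa|s|}$.
\end{lemma}

\begin{proof}
Let $|\sigma|=1$. For real $x$, Cauchy's estimates show that $\sigma\cdot H_x(i\eta\sigma)$ differs from $\sigma\cdot H_x+i\eta\,\sigma\cdot K_x\sigma$ by at most $2M\eta^2/r^2\le\kappa$ in norm. Giving $x$ an imaginary part smaller than $\rho_0$ changes it by at most $M\rho_0/\rho\le\kappa$, because $e^{\rho_0|q|}-1\le(\rho_0/\rho)e^{\rho|q|}$. Hence $\im\sigma\cdot H_x(i\eta\sigma)\ge c\eta-2\kappa=2\kappa$. Now differentiate $\|W(\lambda\sigma)u\|^2$ with respect to $\lambda>0$.
\end{proof}

In particular $\|e^{is\cdot H_x}\|_{X\to X^*}\le Ce^{-2\kappa|s|}$. Therefore
\begin{equation}\label{Delta}
\Delta(E,x)=\int_{\R^m}e^{is\cdot(H_x-E)}\,ds
\end{equation}
is a bounded holomorphic function on $\Omega$ with values in $\cL(X,X^*)$.

For real $x$ and $u,v\in X$, Fourier inversion shows that $(2\pi)^{-m}\la u,\Delta(E,x)v\ra$ is the density of the joint spectral measure of $H_x$ associated with $u$ and $v$. So $\Delta\geq0$ at real points, and
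\begin{equation}\label{planch}
\int_{\R^m}\la u,\Delta(E,x)v\ra\,dE=(2\pi)^m\la u,v\ra .
\end{equation}
From Lemma \ref{transfer}, \eqref{cov} and analytic continuation we also get, on $\Omega$,
\begin{equation}\label{Dprop}
e^{is\cdot H_x}\Delta=e^{is\cdot E}\Delta,\qquad \tau_a\Delta(E,x)\tau_{-a}=\Delta(E,x+\hbar a\om).
\end{equation}
When $\cV=0$, $\Delta$ has the kernel $e^{iE\cdot(t-t')}$, and so it has rank one.

\section{The fundamental identity}\label{fund}

\subsection{A noncommutative Jacobian}
Fix a smooth real function $\chi$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Let $\chi_p$ be the multiplication by $\chi(t_p)$. We define
\begin{gather*}
C_{jp}=i[H_{x,j},\chi_p]=\delta_{jp}\chi'(t_p)+i[V_{x,j},\chi_p],\\
J_x=\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,C_{\pi(1)1}\cdots C_{\pi(m)m}.
\end{gather*}

\begin{lemma}\label{local}
If $|a|,|b|<r$, and $a,b$ differ only in their $p$-th coordinate, then $e^{a\cdot t}C_{jp}e^{-b\cdot t}$ is bounded, uniformly in $a,b,x,\hbar$. Consequently $J_x\in\cL(X_{-\nu},X_\nu)$ for $\nu<r/\sqrt2$. In particular $J_x\in\cL(X^*,X)$.
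\end{lemma}

\begin{proof}
The term containing $\chi'$ is harmless. For the other one write
\[
[V_{x,j},\chi_p]=(1-\chi_p)V_{x,j}\chi_p-\chi_pV_{x,j}(1-\chi_p).
\]
Let $d$ be the one of $a,b$ with the smaller $p$-th coordinate. With the weights, the first term on the right becomes
\[
\big[e^{(a_p-d_p)t_p}(1-\chi_p)\big]\,V_{x,j}(id)\,\big[\chi_pe^{(d_p-b_p)t_p}\big],
\]
and the three factors are bounded. For the second term take the other choice of $d$.

Now let $|a|,|b|\le\nu$. In $e^{a\cdot t}J_xe^{-b\cdot t}$ we pass from $a$ to $b$ one coordinate at a time. The intermediate vectors $(b_1,\dots,b_p,a_{p+1},\dots,a_m)$ have norm at most $\sqrt2\nu<r$. We conclude by \eqref{W2}.
\end{proof}

The next result is the heart of the paper. It is a quantum form of the fact that a strongly monotone map of $\R^m$ has degree one.

\begin{proposition}\label{degree}
For real $x$ and $u,v\in X$,
\begin{equation}\label{deg}
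\int_{\R^m}\la u,e^{is\cdot H_x}J_xe^{-is\cdot H_x}v\ra\,ds=\la u,v\ra .
\end{equation}
Moreover $\Delta J\Delta=\Delta$ on $\Omega$.
\end{proposition}

\begin{proof}
We drop the index $x$. The integral converges absolutely by Lemmas \ref{propag} and \ref{local}. Put
\[
g_p(s)=e^{is\cdot H}\chi_pe^{-is\cdot H},\qquad h_p(s)=\chi(s_p).
\]
By the group law, $\partial_{s_j}g_p=e^{is\cdot H}C_{jp}e^{-is\cdot H}$. The commutators of $H$ with $C_{jp}$ are bounded, so $g_p$ is strongly $C^2$. As operator valued differential forms,
\[
dg_1\wedge\dots\wedge dg_m=e^{is\cdot H}Je^{-is\cdot H}\,ds_1\wedge\dots\wedge ds_m .
\]
On the other hand $\int dh_1\wedge\dots\wedge dh_m=1$. Replacing the $g_p$ by the $h_p$ one after the other, we obtain
\[
dg_1\wedge\dots\wedge dg_m-dh_1\wedge\dots\wedge dh_m=\sum_{p=1}^m(-1)^{p-1}d\alpha_p,
\]
where
\[
\alpha_p=dh_1\wedge\dots\wedge dh_{p-1}\wedge(g_p-h_p)\,dg_{p+1}\wedge\dots\wedge dg_m .
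\]
By Stokes' theorem on large balls, it is enough to prove that $\|\alpha_p(s)v\|$ decays exponentially as $|s|\to\infty$.

The form $\alpha_p(s)$ vanishes unless $|s_1|,\dots,|s_{p-1}|\le1$. Its coefficients are combinations, with bounded scalar factors, of the operators
\[
e^{is\cdot H}\big(\chi_p-\chi(s_p)\big)\,B\,e^{-is\cdot H},\qquad B=C_{j_{p+1},p+1}\cdots C_{j_m,m}.
\]
Write $s=s'+s''$, where $s'$ consists of the coordinates of $s$ of modulus at most $1$. For large $|s|$ let $\sigma=s''/|s''|$. Then $\sigma_1=\dots=\sigma_{p-1}=0$, and we have the following three bounds.
\begin{itemize}
\item Lemma \ref{propag}, applied at $-s''$, gives
\[
\|e^{-\eta\sigma\cdot t}e^{-is\cdot H}v\|\le Ce^{-2\kappa|s''|}\|e^{-is'\cdot H}v\|_X\le C'e^{-2\kappa|s|}\|v\|_X .
\]
\item The operator $e^{-\eta\sigma_pt_p}Be^{\eta\sigma\cdot t}$ is uniformly bounded by Lemma \ref{local}, since the two exponents differ only in the coordinates $p+1,\dots,m$.
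\item The function $(\chi(t_p)-\chi(s_p))e^{\eta\sigma_pt_p}$ is uniformly bounded. Indeed, if $s_p>1$ then $\sigma_p>0$ and the function vanishes for $t_p\ge1$. If $s_p<-1$ then $\sigma_p<0$ and it vanishes for $t_p\le-1$. Otherwise $\sigma_p=0$.
\end{itemize}
Multiplying them we get $\|\alpha_p(s)v\|\le Ce^{-2\kappa|s|}\|v\|_X$. This proves \eqref{deg}.

Now apply \eqref{deg} to $e^{iy\cdot H}v\in X$ instead of $v$, multiply by $e^{-iy\cdot E}$, and integrate over $y\in\R^m$:
\[
\la u,\Delta v\ra=\iint\la u,e^{is\cdot(H-E)}Je^{i(y-s)\cdot(H-E)}v\ra\,ds\,dy=\la u,\Delta J\Delta v\ra .
\]
The double integral converges absolutely. The identity extends to complex $x$ by analyticity.
\end{proof}

\subsection{Dependence on the parameters}

\begin{lemma}\label{reg}
For the topology of uniform convergence on $\Omega$, the operators $\Delta\in\cL(X,X^*)$ and $J_x,\ J_xV_x\in\cL(X^*,X)$ are $C^k$ functions of $\hbar\in[0,1]$.

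For fixed $\hbar$ they are Lipschitz functions of $\cV$, among the symbols of norm at most $M$ for which $\sigma\cdot K_x\sigma\geq c$. The Lipschitz constant depends only on $m,r,c,M$.
\end{lemma}

\begin{proof}
Duhamel's formula and Lemma \ref{propag} bound the difference of two operators $W(s)$ by $|s|e^{-2\kappa|s|}$ times the norm of the difference of the symbols. Also $J_x$ is a polynomial in $V_x$, to which the proof of Lemma \ref{local} applies. This gives the second assertion.

For the first one let $Y_n=\la t\ra^{-n}L^2$, $n\geq0$. Since $[t_j,V_x(z)]=i\partial_{z_j}V_x(z)$, the operator $V_x(ia)$ is bounded on each $Y_n$, uniformly for $a$ in a compact subset of $\{|a|<r\}$. A derivative in $\hbar$ of its $q$-th term either falls on $\cV_q^\hbar$, or produces a factor $t\cdot\om q$ or a derivative $\om q\cdot\nabla_\Xi$. Powers of $q$ are absorbed because $\rho_0<\rho$. So $\hbar\mapsto V_x(ia)$ is $C^k$ with values in $\cL(Y_{n+k+1},Y_n)$, uniformly in $x$ and $a$.

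Commuting powers of $t$ through $W(s)$ by Duhamel's formula gives
\[
\|W(s)\|_{Y_n\to Y_n}\le C_n\la s\ra^ne^{-2\kappa|s|}.
\]
Duhamel's formula then shows that, for some $n$, $W(s)$ is $C^k$ in $\hbar$ with values in $\cL(Y_n,L^2)$. Its derivatives and their moduli of continuity are $O(\la s\ra^{C}e^{-2\kappa|s|})$. Since $e^{\eta\hat s\cdot t}$ maps $X$ into $Y_n$ and $e^{-\eta\hat s\cdot t}$ maps $L^2$ into $X^*$, uniformly in $s$, we may differentiate under the integral in \eqref{Delta}.

Finally take $2\eta<\nu<r/\sqrt2$. By the proof of Lemma \ref{local}, $e^{a\cdot t}J_xe^{-b\cdot t}$ and $e^{a\cdot t}J_xV_xe^{-b\cdot t}$ are sums of products of operators $V_x(id)$ and of bounded multiplications, for $|a|,|b|\le\nu$. They are therefore $C^k$ with values in $\cL(Y_n,L^2)$ for some $n$. The power $\la t\ra^n$ is absorbed by the gap $\nu-2\eta$, and \eqref{W2} concludes the proof.
\end{proof}

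\subsection{The generalized eigenfunction}
For a holomorphic map $\psi:\Omega\to X^*$ we write $\psi^\sharp(E,x)=\psi(\bar E,\bar x)$. All our functions of $x$ are $2\pi$-periodic.

\begin{proposition}\label{section}
There is a bounded holomorphic map $\psi:\Omega\to X^*$, which vanishes nowhere and is $C^k$ in $\hbar\in[0,1]$, such that
\begin{equation}\label{rank}
\Delta v=\la\psi^\sharp,v\ra\,\psi\qquad(v\in X).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{degree}, $\Pi=\Delta J$ is an idempotent on $X^*$ with the same range as $\Delta$. We join our family to the free one by a path made of two parts.

In the first part $\hbar=0$ and the symbol is $\lambda\cV^0$, $0\le\lambda\le1$. The operators are then Fourier multipliers, and $c\le1$, so the conclusions of Lemma \ref{transfer} remain true. Call the idempotents $\Pi'_\lambda$. In the second part $\hbar$ runs from $0$ to $1$, and we call them $\Pi_\hbar$.

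By Lemma \ref{reg} there is an integer $n$ such that a step of length at most $1/n$ changes the idempotent by at most $1/2$ in norm, uniformly on $\Omega$. If two idempotents satisfy $\|P-Q\|\le1/2$, then $\|Qu\|\ge\|u\|/2$ on the range of $P$, and symmetrically. They therefore have the same rank. So all our idempotents have rank one, and the vector
\[
\widetilde\psi=\Pi_\hbar\Pi_{(n-1)\hbar/n}\cdots\Pi_{\hbar/n}\;\Pi'_1\Pi'_{(n-1)/n}\cdots\Pi'_{1/n}\;e^{iE\cdot t}
\]
spans the range of $\Delta$. It is holomorphic on $\Omega$ and $C^k$ in $\hbar$, and its norm is bounded above and below.

Let $\mu=\la\widetilde\psi^\sharp,J\widetilde\psi\ra$, a bounded holomorphic function. At real points $\Delta$ is nonnegative, so it is a positive multiple of $\la\widetilde\psi,\cdot\ra\widetilde\psi$. The identity $\Delta J\Delta=\Delta$ shows that the multiple is $1/\mu$. By analytic continuation,
\[
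\mu\,\Delta=\la\widetilde\psi^\sharp,\cdot\ra\,\widetilde\psi\quad\text{on }\Omega .
\]
Since $\Delta$ is bounded, $|\mu|$ is bounded below. Let $\mu^{1/2}$ be the holomorphic square root which is positive at real points. It is periodic in $x$ by the identity theorem, and we take $\psi=\mu^{-1/2}\widetilde\psi$.
\end{proof}

\begin{remark}
This is the only place where a single value of $\hbar$ is not enough. When $m=1$ one can use instead the path $\lambda\cV$ at fixed $\hbar$. In that case the diagonalization at a given $\hbar$ needs (A4) only for this $\hbar$.
\end{remark}

\section{The cohomological equation}\label{cohom}

In this section $\om$ is nonresonant, and $\psi:\Omega\to X^*$ is any bounded, nowhere vanishing holomorphic map satisfying \eqref{rank}. Statements about regularity in $\hbar$, and about $\hbar=0$, assume that $\psi$ is $C^k$ in $\hbar\in[0,1]$.

\subsection{Reduction to a scalar cocycle}

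\begin{proposition}\label{cocycle}
There are holomorphic functions $f$ and $A$ on $\Omega$, with values in $\mathbb C^m$ and $\mathbb C$, such that
\begin{equation}\label{form}
\begin{gathered}
\psi(E,x)(t)=e^{i\Phi(t)}A(E,x+\hbar t\om),\\
\Phi(t)=\int_0^1t\cdot f(E,x+\lambda\hbar t\om)\,d\lambda .
\end{gathered}
\end{equation}
For every $\rho'<\rho_0$, the functions $f-E$ and $A$ belong to $\cJ(\kappa,\rho')$ and are $C^k$ in $\hbar$. Moreover $f$ is real at real points, and
\begin{equation}\label{closed}
\om_j\cdot\nabla_xf_p=\om_p\cdot\nabla_xf_j\qquad(1\le j,p\le m).
\end{equation}
\end{proposition}

\begin{proof}
We omit the variable $E$. Proposition \ref{degree} gives $\la\psi^\sharp,J\psi\ra=1$. By \eqref{Dprop} we have $D\psi=(E-V_x)\psi\in X^*$ and
\begin{equation}\label{zeta}
\tau_a\psi(x)=\zeta(a,x)\,\psi(x+\hbar a\om)
\end{equation}
for a nonzero scalar $\zeta(a,x)$, which has modulus one at real points. Applying $\la\psi^\sharp,J\,\cdot\ra$ at the point $x+\hbar a\om$ shows that $\zeta$ is $C^1$ in $a$.

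Put $f=-i\nabla_a\zeta(0,x)$. It is real at real points. The relation $\zeta(a+a',x)=\zeta(a,x)\zeta(a',x+\hbar a\om)$ gives
\[
\nabla_a\zeta(a,x)=if(x+\hbar a\om)\,\zeta(a,x).
\]
Hence $\zeta(t,x)=e^{i\Phi(t)}$, and the form $f(x+\hbar a\om)\cdot da$ is closed. This is \eqref{closed} for $\hbar>0$.

Differentiating \eqref{zeta} at $a=0$ we find
\begin{equation}\label{Dpsi}
D\psi=(f-i\hbar\,\om\nabla_x)\psi ,
\end{equation}
and therefore
\[
f-E=\la\psi^\sharp,J_x(i\hbar\,\om\nabla_x-V_x)\psi\ra .
\]
The properties of $f-E$ now follow from Lemma \ref{reg} and Cauchy's estimates. By continuity, \eqref{closed} also holds for $\hbar=0$.

Iterating \eqref{Dpsi} expresses every $t$-derivative of $e^{-iE\cdot t}\psi$ in terms of $x$-derivatives of $e^{-iE\cdot t}\psi$ and of $f-E$. So, for $|\im x|\le\rho''<\rho_0$, the function $e^{-iE\cdot t}\psi$ is bounded, holomorphic and $C^k$ in $\hbar$ with values in every Sobolev space of the unit ball. Hence $A=\psi|_{t=0}$ has the stated properties. Evaluating \eqref{zeta} at $t=0$ gives \eqref{form}.
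\end{proof}

Let $F=f_0$ be the mean of $f$ over $\T^l$. By \eqref{closed}, the Fourier coefficient $f_q$ is parallel to $\om q$ for $q\ne0$. So the system \eqref{coho} has the real formal solution
\begin{equation}\label{G}
G=\sum_{q\ne0}G_q(E)e^{iq\cdot x},\qquad G_q=-i\,\frac{\om q\cdot f_q}{|\om q|^2},\qquad|G_q|=\frac{|f_q|}{|\om q|}.
\end{equation}
This is the only formula in the paper that contains small divisors. For $\hbar>0$, termwise integration gives
\begin{equation}\label{Phi}
\Phi(t)=t\cdot F(E)+\frac1\hbar\sum_{q\ne0}G_q(E)e^{iq\cdot x}\big(e^{i\hbar t\cdot\om q}-1\big).
\end{equation}

\subsection{The normal form}
The following lemma needs no quantitative arithmetical condition.

\begin{lemma}\label{diffeo}
$F$ is a diffeomorphism of $\R^m$, and its inverse $\cB$ satisfies $\sigma\cdot(\nabla\cB)\sigma\ge c$ for $|\sigma|=1$. For some $r_1>0$, $\cB-\id$ belongs to $\cJ(r_1,0)$ and is $C^k$ in $\hbar$.
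\end{lemma}

\begin{proof}
We use an argument of Shnol's type. Let $\hbar>0$, and let $x$, $E_0$, $v$ be real. Put $P=\nabla F(E_0)$ and, for small $\delta>0$,
\[
E=E_0+i\delta v,\qquad a=\im F(E)=\delta Pv+O(\delta^2).
\]
Each term of the sum in \eqref{Phi} is bounded in $t$, and is also at most $\hbar|f_q||t|$ in modulus. So $\Phi(t)=t\cdot F(E)+o(|t|)$ as $|t|\to\infty$. By \eqref{form}, the nonzero function $u=e^{a\cdot t}\psi(E,x)$ belongs to $X_{-\nu}$ for every $\nu>0$.

By \eqref{cov} and \eqref{Dprop}, $e^{is\cdot H_x(ia)}u=e^{is\cdot E}u$. Applying \eqref{W1} and letting $\nu\to0$ we obtain
\[
e^{-\delta s\cdot v}\le\|e^{is\cdot H_x(ia)}\|\le\exp\big(-\inf\operatorname{spec}\im s\cdot H_x(ia)\big).
\]
Now $\im s\cdot H_x(ia)=s\cdot K_xa+O(|s||a|^2)$. Letting $\delta\to0$ gives
\[
s\cdot v\ge\inf\operatorname{spec}\,(s\cdot K_xPv)\qquad\text{for all }s\in\R^m .
\]
The choices $s=Pv$ and $s=-v$ yield
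\[
Pv\cdot v\ge c|Pv|^2,\qquad |v|\le(1+M/r)|Pv| .
\]
These inequalities extend to $\hbar=0$ by continuity. So $F$ is strongly monotone, hence a diffeomorphism of $\R^m$, and $\nabla\cB=P^{-1}$ satisfies the announced bound.

Finally, $F-\id$ is bounded and holomorphic in $|\im E|<\kappa$, and $P^{-1}$ is bounded. The inverse function theorem therefore extends $\cB$ to complex balls of a fixed radius around all real points, with $C^k$ dependence on $\hbar$. These extensions agree by the identity theorem.
\end{proof}

\subsection{The unitary operator}
We now define
\begin{equation}\label{SA}
S(\Xi,x)=G(\cB(\Xi),x),\qquad \cA(\Xi,x)=\big(\det\nabla\cB(\Xi)\big)^{1/2}A(\cB(\Xi),x).
\end{equation}

\begin{proposition}\label{diag}
Let $\hbar>0$ and suppose that $G\in\cJ(\kappa,0)$. Then the operator \eqref{U} is unitary, and $U^{-1}HU=\cB(L_\om)$.
\end{proposition}

\begin{proof}
The function $b=Ae^{iG/\hbar}$ belongs to the algebra $\cJ(\kappa,0)$. So does $\om\nabla_xb$, by \eqref{coho}. For real $(E,x)$, \eqref{form} and \eqref{Phi} give
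\begin{equation}\label{psib}
\psi(E,x)(t)=e^{-iG(E,x)/\hbar}\,e^{it\cdot F(E)}\,b(E,x+\hbar t\om).
\end{equation}
Since $H_x\psi=E\psi$, \eqref{bloch} shows that $H(F(E))\,b(E,\cdot)=E\,b(E,\cdot)$.

Put $u=\cA e^{iS/\hbar}$. Then $\sum_q\sup_{\R^m}|u_q|<\infty$, so $Ue_n=\sum_qu_q(\hbar\om n)e_{n+q}$ defines a bounded operator. Since $H(e_n\phi)=e_nH(\hbar\om n)\phi$, we have
\[
HUe_n=\cB(\hbar\om n)\,Ue_n .
\]
The vectors $Ue_n$ are nonzero. Their joint eigenvalues are distinct, so they are mutually orthogonal.

It remains to prove completeness. Let $g\in X$ be a Gaussian and let $h\in C_c^\infty(\R^m)$. By \eqref{planch} and \eqref{rank},
\[
\int\la g,\psi\ra\la\psi,h\ra\,dE=\int\overline{\widehat g}\;\widehat h\,d\theta\qquad\text{for every }x\in\T^l .
\]
Insert \eqref{psib}. The two factors $e^{\mp iG/\hbar}$ cancel. Take the Fourier coefficient of index $p\in\Z^l$ with respect to $x$:
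\[
\delta_{p0}\int\overline{\widehat g}\;\widehat h\,d\theta=\sum_q\int b_{q+p}\overline{b_q}\;\overline{\widehat g\big(F+\hbar\om(q+p)\big)}\;\widehat h(F+\hbar\om q)\,dE .
\]
In the $q$-th term substitute $\theta=F(E)+\hbar\om q$. Since $\widehat g$ has no zero and $h$ is arbitrary, we obtain
\[
\sum_qu_{q+p}(\theta-\hbar\om q)\,\overline{u_q(\theta-\hbar\om q)}=\delta_{p0}.
\]
The series converges uniformly, so this holds for \emph{every} $\theta$. At $\theta=\hbar\om n$ it reads $\la e_{n+p},UU^*e_n\ra=\delta_{p0}$. Thus $UU^*=I$.

It follows that $U^*U$ is a projection. It is diagonal, with nonzero diagonal entries, so it is the identity. Each self-adjoint operator $H_j$ now has the orthonormal basis of eigenvectors $(Ue_n)$, and the proposition follows.
\end{proof}

\section{Proof of the convergence theorems}

\subsection{Monotone perturbations: proof of Theorem \ref{main}}
Take $\psi$ from Proposition \ref{section}, and choose $\beta(\om)<\rho_2<\rho'<\rho_0$. Then $|\om q|^{-1}\le Ce^{\rho_2|q|}$. By \eqref{G} and Proposition \ref{cocycle}, $G$ is a $C^k$ function of $\hbar$ with values in $\cJ(\kappa,\rho'-\rho_2)$. After decreasing $r_1$, the functions \eqref{SA} have the required regularity, with $\rho_1=\rho'-\rho_2$. Items (1) and (2) follow from Lemma \ref{diffeo} and Proposition \ref{diag}.

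For $\hbar=0$, \eqref{form} reads $\psi=Ae^{it\cdot f}$, and $H_x$ is the Fourier multiplier $\cH^0(D,x)$. So $\cH^0(f(E,x),x)=E$ at real points. Taking $E=\cB^0(\Xi)$ and using \eqref{coho} gives (3). \qed

\subsection{Small perturbations: proof of Theorem \ref{sharp}(1)}\label{small}
We construct $\psi$ in another way, which needs only one value of $\hbar$ and loses no regularity in $x$. Put $\epsilon=\|\cV\|_{r,\rho}$. In this subsection the constants, and the smallness required of $\epsilon$, depend only on $m,r,r'$.

For $\epsilon\le r/2$, Cauchy's estimates give (A4) with $c=1/2$, and we take $M=r/2$. By Lemma \ref{reg}, $\Delta J$ is within $C\epsilon$ of the idempotent of the free family. So $\Delta$ has rank one when $\epsilon$ is small.

Fix $\max(r',r/2)<r''<\eta'<r$. The Dyson series around $e^{is\cdot D-\eta'|s|}$ gives $e^{is\cdot H_x(i\eta'\hat s)}=\sum_qW_q(s)e^{iq\cdot x}$, with
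\begin{equation}\label{dyson}
\sum_qe^{\rho|q|}\big\|W_q(s)-\delta_{q0}\,e^{is\cdot D-\eta'|s|}\big\|\le e^{-\eta'|s|}\big(e^{\epsilon|s|}-1\big).
\end{equation}
For $\varphi,\varphi'\in C_c^\infty(\R^m)$ define
\[
N[\varphi,\varphi'](E,x)=\int\big\la e^{i\bar E\cdot t}\varphi,\;e^{is\cdot(H_x-E)}e^{iE\cdot t}\varphi'\big\ra\,ds .
\]
For $\cV=0$ this is the constant $\int\bar\varphi\int\varphi'$. We insert the weights $e^{\pm\eta'\hat s\cdot t}$, which are bounded on the supports, and use \eqref{dyson}. For $\epsilon\le(\eta'-r'')/2$ this gives
\begin{equation}\label{N}
\Big\|N[\varphi,\varphi']-\int\bar\varphi\int\varphi'\Big\|_{r'',\rho}\le C_{\varphi,\varphi'}\,\epsilon .
\end{equation}

Fix $\varphi$ with $\int\varphi=1$ and put $N=N[\varphi,\varphi]$. For small $\epsilon$, $N$ is within $1/2$ of $1$ in the algebra $\cJ(r'',\rho)$. Set
\[
\psi=N^{-1/2}\,\Delta\big(e^{iE\cdot t}\varphi\big).
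\]
At real points $\Delta$ is nonnegative of rank one, so \eqref{rank} holds there, and hence on all of $\Omega$. Section \ref{cohom} therefore applies to $\psi$.

At real points we have $\la e^{iE\cdot t}\varphi,\psi\ra=N^{1/2}>0$, and $f$ is real. Pair \eqref{Dpsi} with $e^{iE\cdot t}\varphi$ and take real parts. The term containing $\nabla_x$ disappears, and we get
\begin{equation}\label{fN}
f_j-E_j=\frac{N[D_j\varphi,\varphi]+N[\varphi,D_j\varphi]}{2N}.
\end{equation}
Since $\int D_j\varphi=0$, \eqref{N} shows that $f$ extends holomorphically with
\[
\|f-E\|_{r'',\rho}\le C\epsilon .
\]
By \eqref{G} we deduce $\|G\|_{r'',0}\le C\epsilon/\gamma_\rho(\om)$, so Proposition \ref{diag} applies.

Also $|F-\id|\le C\epsilon$ in the tube $|\im E|<r''$. For small $\epsilon$ the contraction principle extends $\cB$ to $|\im\Xi|<r'$, with $|\cB-\id|\le C\epsilon$. The bound on $S$ follows from \eqref{SA}.

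Finally suppose that (A2) holds. By \eqref{dyson} we may repeat the proof of Lemma \ref{reg} with $\eta'$ in place of $\eta$ and $\eta'-\epsilon$ in place of $2\kappa$. It shows that the functions $N[\varphi,\varphi']$ are $C^k$ in $\hbar$, uniformly for $|\im E|<r''$ and real $x$. By \eqref{fN} the same is true of $F$, and so of $\cB$ on the tube $|\im\Xi|<r'$. \qed

\subsection{The Rayleigh--Schr\"odinger series: proof of Theorem \ref{RS}}
The series in question is the formal series $E(\ep)$ for which $(H_\ep-E(\ep))\phi_\ep=0$ has a formal solution $\phi_\ep=e_n+O(\ep)$ whose coefficients are trigonometric polynomials. It is unique. Indeed, two such solutions satisfy $(E-E')\la\phi_\ep,\phi'_\ep\ra=0$, by symmetry of $H_\ep$.

The estimates \eqref{dyson} and \eqref{N} do not require $\cV$ to be real. So $N$, $\psi$, the right-hand side of \eqref{fN}, $F$ and $\cB$ are holomorphic in $|\ep|<1$. The same holds for $A$, because \eqref{Dpsi} persists by analytic continuation. It is thus enough to identify $E(\ep)$ with the Taylor series of $\cB_\ep(\hbar\om n)$.

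By the Dyson series, the Taylor coefficients of $f$ and $A$ at $\ep=0$ are trigonometric polynomials in $x$. Hence \eqref{G} defines $G$ as a formal series in $\ep$ with such coefficients. Let $G^{(j)}$ be its truncation at order $j$, and put $b^{(j)}=Ae^{iG^{(j)}/\hbar}$. Then
\[
f-F-\om\nabla_xG^{(j)}=O(\ep^{j+1}).
\]
For real $\ep,E,x$, the identity \eqref{psib} therefore holds with $G^{(j)},b^{(j)}$ in place of $G,b$, up to a factor $e^{iR(t)}$ with $R(0)=0$ and $\nabla R=O(\ep^{j+1})$. Insert this into $(H_x-E)\psi=0$ and use \eqref{bloch}. Taking the squared norm in $X^*$ and integrating over $x$, we obtain
\[
\big\|\big(H_\ep(F(E))-E\big)\,b^{(j)}(E,\cdot)\big\|_{L^2(\T^l)}=O(\ep^{j+1}),
\]
uniformly in $E$. Now take $E=\cB_\ep(\hbar\om n)$. The Taylor coefficients of $e_nb^{(j)}(E,\cdot)$ are trigonometric polynomials which stabilize as $j\to\infty$, and the first one is $e_n$. They form the required formal solution. \qed

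\subsection{The classical case: proof of Theorem \ref{classical}}
Each map $\cH(\cdot,x)$ is strongly monotone and Lipschitz. Let $f(\cdot,x)$ be its inverse. By the inverse function theorem, $f-E$ is bounded and holomorphic in a complex neighbourhood of $\R^m\times\T^l$ of fixed width. Differentiating $\cH(f,x)=E$ in $x$ shows that, up to sign,
\[
\{\cH_j,\cH_p\}=\sum_{j',p'}\partial_{\Xi_{j'}}\cH_j\;\partial_{\Xi_{p'}}\cH_p\;\big(\om_{j'}\cdot\nabla_xf_{p'}-\om_{p'}\cdot\nabla_xf_{j'}\big).
\]
Since $\nabla_\Xi\cH$ is invertible, \eqref{closed} holds. The mean $F$ of the uniformly strongly monotone maps $f(\cdot,x)$ is a diffeomorphism. Define $\cB=F^{-1}$, and $G$, $S$ by \eqref{G} and \eqref{SA}. They are analytic by (A1).

The function $\xi'\cdot x+S(\om\xi',x)$ generates the canonical relation
\[
\xi=\xi'+\nabla_xS(\om\xi',x),\qquad x'=x+\nabla_\Xi S(\om\xi',x)\,\om ,
\]
on which $\cH(\om\xi,x)=\cB(\om\xi')$. The first equation has a unique analytic solution $\xi'$, obtained by substituting $\om\xi'=F(\cH(\om\xi,x))$ in $S$. For fixed $\xi'$, the map $x\mapsto x'$ is homotopic to the identity, and its Jacobian is $\det\nabla_\Xi[f(\cB(\Xi),x)]\ne0$. It is therefore a diffeomorphism of $\T^l$. So the relation is the graph of a global symplectomorphism. \qed

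\section{Optimality of the assumptions}

\subsection{The arithmetical condition: proof of Theorem \ref{sharp}(2)}
We use a lacunary series, a classical device for linear flows. The symbols below do not depend on $\Xi$, so (A4) holds with $c=1$. Let $\epsilon>0$.

Suppose first that $\om q=0$ for some $q\neq0$. Take $\cV=(\epsilon\cos(q\cdot x),0,\dots,0)$. This commutes with $L_\om$. Projecting an eigenvector of $H_1$ onto the eigenspaces of $L_\om$ would give an eigenvector of the multiplication by $\cos(q\cdot x)$, and there is none.

Suppose now that $\om$ is nonresonant and $\gamma_\rho(\om)=0$. The set $\{s\om:s\in\R^m\}$ is then dense in $\T^l$. We choose $q_j\in\Z^l$ and $s_j\in\R^m$, $j\geq1$, by induction. First take $q_j$ such that
\[
|q_j|\ge j\Big(1+\sum_{p<j}|q_p|\Big),\qquad e^{\rho|q_j|}|\om q_j|\le 2^{-j}\Big(1+\sum_{p<j}|s_p|\Big)^{-1}.
\]
Then take $s_j$ such that $s_j\om$ is congruent modulo $2\pi\Z^l$ to a vector $y_j$ with
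\[
\big|y_j-\pi q_j/|q_j|^2\big|\le\frac1{j|q_j|}.
\]
Set
\[
\cV(x)=\epsilon\sum_j\om q_j\cos(q_j\cdot x).
\]
Then $\|\cV\|_{r,\rho}\le\epsilon$. Assumption (A3) holds because $\om_j\cdot\nabla\cV_p$ is symmetric in $j$ and $p$.

Assume that $H\phi=E\phi$ with $\|\phi\|=1$. Integrating along the leaves gives, almost everywhere,
\[
\phi(x+s\om)=\phi(x)\exp\frac i\hbar\Big(s\cdot E-\epsilon\sum_p\big[\sin (q_p\cdot(x+s\om))-\sin(q_p\cdot x)\big]\Big).
\]
Take $s=s_j$. The terms with $p<j$ contribute at most $\sum_{p<j}|q_p||y_j|\le(\pi+1)/j$ to the sum. Those with $p>j$ contribute at most $\sum_{p>j}|s_j||\om q_p|\le2^{-j}$. The term $p=j$ equals $-2\sin(q_j\cdot x)+O(1/j)$. Hence, by the Riemann--Lebesgue lemma,
\begin{align*}
|\la\phi,\phi(\cdot+y_j)\ra|&=\Big|\int_{\T^l}|\phi|^2e^{2i\epsilon\sin(q_j\cdot x)/\hbar}dx\Big|+o(1)\\
&\longrightarrow\Big|\frac1{2\pi}\int_0^{2\pi}e^{2i\epsilon\sin(y)/\hbar}dy\Big|<1 .
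\end{align*}
But $y_j\to0$, so the left-hand side tends to $1$. This is a contradiction. \qed

\subsection{The case $m=1$: proof of Corollary \ref{m=1}}
Suppose that $\partial_\Xi\cH^0\ge3c>0$. The real symbol $g=(\partial_\Xi\cH^0-2c)^{1/2}$ belongs to some $\cJ(r_2,\rho_2)$ with $r_2,\rho_2>0$. Denote by $\Op_\theta(g)$ the Weyl quantization of $g(\theta+\om\xi,x)$. The formula for the matrix elements in \eqref{weyl} gives $\Op_\theta(g)^2=\Op_\theta(g^2)+O(\hbar)$ in norm, uniformly in $\theta$. Therefore
\[
\partial_\theta H(\theta)=2c+\Op_\theta(g)^2+o(1)\ge c
\]
for $\hbar\le\hbar_0$, if $\hbar_0$ is small. The proof of Theorem \ref{main} applies on $[0,\hbar_0]$.

Conversely, differentiate item (3) of Theorem \ref{main} with respect to $\Xi$. With $\Theta=\Xi+\om\cdot\nabla_xS^0$ we get
\[
\partial_\Xi\cH^0(\Theta,x)\;\partial_\Xi\Theta=(\cB^0)'\ge c .
\]
For fixed $x$, the map $\Xi\mapsto\Theta$ is a bounded perturbation of the identity whose derivative does not vanish. It is therefore increasing and onto. Its derivative is bounded uniformly in $x$, so $\inf\partial_\Xi\cH^0>0$. \qed

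\end{document}
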